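\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\disp}[2]{#1\mbox{\rm-Disp}(#2)}
\newcommand{\hole}{\mbox{\sc Gap-Hole}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\title{Approximation thresholds for dispersing facilities on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\delta$-dispersion problem asks for a largest set of points at pairwise distance at least
$\delta$ on a graph with unit-length edges. It is known to be polynomially solvable if $2/\delta$
is an integer, and NP-hard otherwise.

We determine the best possible approximation factor for every $\delta$ between $3/2$ and $2$.
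For $2-1/k<\delta\le2-1/(k+1)$ it is $1+1/k$ if $k\in\{2,3,4\}$, and $1+1/\lceil k/2\rceil$ if
$k\ge5$. The lower bounds rest on the Unique Games Conjecture in the first case and on the Small
Set Expansion Hypothesis in the second. Assuming only P$\ne$NP, we also determine the best
possible relative error for every real $\delta\le2$, up to an absolute constant factor.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Facilities such as fuel depots and waste sites have to keep a safety distance from one another.
If they are to be built along a road network, then any point of a road is a candidate location,
and the planner would like to know how many facilities the network can take.

We work in the model of Grigoriev, Hartmann, Lendl \& Woeginger \cite{GHLW}.
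A connected simple graph $G=(V,E)$ is viewed as a metric space in which every edge is a segment of
length one. A set $S$ of points of this space is \emph{$\delta$-dispersed} if its points have
pairwise distance at least $\delta$, and $\disp{\delta}{G}$ is the largest size of such a set.
The real number $\delta>0$ is fixed. An algorithm has \emph{factor} $\rho$ if it always returns a
$\delta$-dispersed set $S$ with $\disp{\delta}{G}\le\rho|S|$. The \emph{approximation threshold}
$\rho(\delta)$ is the infimum of the factors that can be reached in polynomial time.
All statements about $\rho(\delta)$ presuppose P$\ne$NP.

\subsection*{Known and related results.}
The main theorem of \cite{GHLW} is a dichotomy for rational $\delta$: the problem is polynomially
solvable if $2/\delta$ is an integer, and NP-hard otherwise.
Hartmann \& Lendl \cite{HL} extend the hardness to irrational $\delta$.
Their paper and that of Hartmann \& Marx \cite{HM} study the parameterized complexity.

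The closest earlier work is by Jan{\ss}en \cite{Janssen}, who investigates approximability for
rational $\delta$. He proves that the problem is poly-APX-hard for $\delta>2$, and APX-hard in all
NP-hard cases with $\delta<2$. He gives constant factor algorithms for all $\delta<2$, with factors
that tend to $1$ as $\delta$ tends to $1$ or $2$, and he shows that $\rho(\delta)$ stays bounded
away from $1$ on $(2/3,3/4]$. For $3/2<\delta<2$ he obtains the factor $2$, and the factor $1+1/i$
once $\delta>(4i+1)/(2i+1)$. These results do not determine $\rho(\delta)$ in any NP-hard case with
$\delta<2$.

Our lower bounds are related to those for the minimum maximal matching problem.
Dudycz, Lewandowski \& Marcinkowski \cite{DLM} show that the factor $2$ is optimal for that problem
under Khot's Unique Games Conjecture (UGC) \cite{Khot}.
Dudycz, Manurangsi \& Marcinkowski \cite{DMM} do the same for bipartite graphs under stronger
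assumptions, one of which is the Small Set Expansion Hypothesis (SSEH) of Raghavendra \& Steurer
\cite{RS}. The SSEH implies the UGC \cite{RS}.
A proof of the UGC has recently been announced \cite{UGT}. We keep the UGC visible as an assumption;
with \cite{UGT}, the results that use it become plain NP-hardness results.

\subsection*{Our results.}
We turn the dichotomy of \cite{GHLW} into a quantitative statement.
For $3/2<\delta<2$, let $k\ge2$ be the integer with $2-1/k<\delta\le2-1/(k+1)$.
\begin{itemize}
\item If $k\le4$, then the factor $1+1/k$ can be reached in polynomial time, and under the UGC every
smaller factor is NP-hard (Theorems~\ref{th:ug} and~\ref{th:small}).
\item If $k\ge5$, then the factor $1+1/\lceil k/2\rceil$ can be reached in polynomial time, and under
the SSEH every smaller factor is NP-hard (Theorems~\ref{th:sse} and~\ref{th:large}).
\item For every real $\delta\le2$ we have $\rho(\delta)=1+\Theta(\delta\,\varphi(\delta))$ with absolute
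constants (Theorem~\ref{th:all}). Here, with $t$ the fractional part of $1/\delta$,
\[ \varphi(\delta)=t\quad\text{if }t<1/2,\qquad
   \varphi(\delta)=\min\{t-1/2,\,1-t\}\quad\text{if }t\ge1/2. \]
The zeros of $\varphi$ are exactly the polynomially solvable cases of \cite{GHLW}.
\end{itemize}
The first few thresholds are listed below. They are not monotone: the problem becomes harder to
approximate when $\delta$ passes $9/5$ on its way to the easy case $\delta=2$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccc}
range of $\delta$ & $(\frac32,\frac53]$ & $(\frac53,\frac74]$ & $(\frac74,\frac95]$
 & $(\frac95,\frac{13}7]$ & $(\frac{13}7,\frac{17}9]$\\ \hline
factor in \cite{Janssen} & $2$ & $2$ & $2$ & $3/2$ & $4/3$\\
threshold $\rho(\delta)$ & $3/2$ & $4/3$ & $5/4$ & $4/3$ & $5/4$
\end{tabular}
\end{center}
Two questions remain open. For the hard cases with $\delta\le3/2$ we find only the order of magnitude
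of $\rho(\delta)-1$. For $k\ge5$ our tight bound uses the SSEH; from the UGC alone we get
$1+1/k\le\rho(\delta)\le1+1/\lceil k/2\rceil$.

Section~\ref{sec:prel} translates dispersed sets into matchings with vertex labels.
Section~\ref{sec:hard} contains the lower bounds and Section~\ref{sec:alg} the algorithms for
$3/2<\delta<2$. Section~\ref{sec:all} deals with arbitrary $\delta\le2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and technical preliminaries}
\label{sec:prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We write $n=|V|$ and assume $n\ge3$. The symbol $\Gamma$ denotes neighborhoods, and a \emph{pendant}
vertex is a vertex of degree one. For a function $f$ on the vertices, $f(A)$ is the sum of its values
on the set $A$. Until the end of Section~\ref{sec:alg} we assume $3/2<\delta<2$ and put
\[ \kappa=\frac1{2-\delta},\qquad k=\lceil\kappa\rceil-1,\qquad h=\lceil k/2\rceil,\qquad
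   \delta_k=2-\frac1{k+1}. \]
Thus $2\le k<\kappa\le k+1$ and $\delta\le\delta_k$.

A \emph{labeling} of a graph is a real function $z$ on its vertices with $z(u)+z(v)\le1$ for every
edge $uv$. The edge $uv$ is \emph{balanced} if $z(u)+z(v)=0$.
The next two lemmas lead from labelings to dispersed sets and back.

\begin{lemma}
\label{le:build}
Let $z$ be a labeling of $G$ with $|z|\le(k+1)/2$. Let $F$ be a set of balanced edges such that every
vertex on two or more of them has label at most $-k/2$. Let $I$ be a set of vertices of label
$(k+1)/2$ that are not covered by $F$. Then $G$ has a $\delta_k$-dispersed set of size $|F|+|I|$.
\end{lemma}
\begin{proof}
Put $r(v)=1/2-z(v)/(k+1)\in[0,1]$. On every edge $uv\in F$ we take the point at distance $r(u)$ from $u$
and $r(v)$ from $v$. We also take the vertices of $I$, which have $r=0$.
A shortest path between two of these points has length $r(u)+d(u,v)+r(v)$, where $u$ and $v$ belong
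to the two corresponding elements of $F\cup I$ and $d$ is the distance in $G$.
If $d(u,v)\ge2$, this exceeds $\delta_k$. If $d(u,v)=1$, it equals $2-(z(u)+z(v))/(k+1)\ge\delta_k$.
If $u=v$, then $z(u)\le-k/2$ and $2r(u)\ge\delta_k$.
\end{proof}

\begin{lemma}
\label{le:profile}
For every $\delta$-dispersed set $S$ there are a labeling $z$ with $|z|\le\kappa/2$, a matching $M$
of balanced edges, and a set $U$ of vertices not covered by $M$, such that $|S|=|M|+|U|$ and the
following holds.
\begin{itemize}
\item[(a)] Every $u\in U$ has $z(u)>(k-1)/2$. In particular, $U$ is independent.
\item[(b)] Every $u\in U$ has a neighbor $t$, called its \emph{anchor}, with $z(t)\le z(u)+1-\kappa$.
\item[(c)] Every vertex in $S$ lies in $U$ or is covered by $M$.
\end{itemize}
\end{lemma}
\begin{proof}
For each point of $S$ fix an edge that contains it. Call an end of this edge nearest to the point its
\emph{head}, and the other end its \emph{tail}. Since $\delta>3/2$, the heads are distinct and no head
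is a tail. For every tail $t$ select, among the points with tail $t$, one that is nearest to $t$.
The edges of the selected points form a matching $M$. Let $U$ consist of the heads of the other points.
Then $|S|=|M|+|U|$, and (c) holds.

For a head $v$ let $r(v)$ be the distance to its point, and for a tail $v$ let $r(v)$ be the distance to
its selected point. All other vertices get $r(v)=1$. Put $z=\kappa(1/2-r)$.
The edges of $M$ are balanced. If an edge $uv\notin M$ joins two vertices that are heads or tails,
then $r(u)$ and $r(v)$ refer to different points, so that $r(u)+1+r(v)\ge\delta$. For the remaining
edges this inequality is trivial. It is equivalent to $z(u)+z(v)\le1$.

Let $u\in U$, and let $t$ be the tail of its point. Comparing this point with the selected point of $t$
gives $1-r(u)+r(t)\ge\delta$ and $r(t)\le1-r(u)$. The first inequality is (b), and the second says
$z(u)+z(t)\ge0$. Together they give $z(u)\ge(\kappa-1)/2$, which implies (a).
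\end{proof}

We will use the Edmonds-Gallai structure theorem in the following form; see \cite{LP}.
In polynomial time, $V$ can be partitioned into sets $X,Y,Z$ with these properties.
There are no edges between $X$ and $Z$, every vertex of $Y$ has a neighbor in $X$, and $G[Z]$ has a
perfect matching. Every component $C$ of $G[X]$ is \emph{factor-critical}, that is, $C-v$ has a perfect
matching for each $v\in C$. Every maximum matching matches $Y$ into $|Y|$ different components of $G[X]$.
We call these components the \emph{odd components}, write $|C|=2c(C)+1$, and call $C$ \emph{trivial} if
$c(C)=0$. The matching number is
\[ \nu(G)=m_0+|Y|,\qquad\text{where } m_0=|Z|/2+\sum_C c(C). \]
Let $X_1$ be the set of trivial components, viewed as vertices.

\begin{theorem}[\cite{GHLW}]
\label{th:GHLW}
We have $\disp{2}{G}=\nu(G)+\max_{T\subseteq X_1}(|T|-|\Gamma(T)|)$.
For integers $j\ge1$ we have $\disp{(2/(2j+1))}{G}=j|E|+\disp{2}{G}$, and $\disp{(1/j)}{G}$ is $j|E|+1$
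for trees and $j|E|$ for other graphs. In all these cases an optimal set can be found in polynomial time.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inapproximability results}
\label{sec:hard}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Each of our two reductions hides many copies of a small configuration. The first configuration is a path
on $2k$ vertices, which carries $k+1$ points where a matching gives $k$. The second is a path that ends
in a triangle, which carries $h+1$ points where a matching gives $h$.

\subsection{A reduction from unique games}
A \emph{unique game} consists of a set of nodes, which are to receive values from $[R]=\{1,\dots,R\}$, and
a set of constraints. A constraint $(v,v',\pi)$, with $\pi$ a permutation of $[R]$, demands that $\pi$ maps
the value of $v$ to the value of $v'$. Khot \& Regev \cite{KR} (see also \cite{DMR}) show that under the
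UGC, for all $\eta>0$ and all integers $t$ there is an $R$ for which the following cases are NP-hard to
distinguish.
\begin{quote}
Yes: Some set containing a $1-\eta$ fraction of the nodes has an assignment that satisfies all
constraints inside this set.
\\[1ex]
No: For every set containing at least an $\eta$ fraction of the nodes, and for all lists of at most $t$
values for its nodes, some constraint inside the set is satisfied by no pair of listed values.
\end{quote}
We may assume $v\ne v'$ in all constraints. Indeed, we can take $\lceil1/\eta\rceil$ copies of every node
and impose each constraint on all pairs of distinct copies; this changes $\eta$ and $t$ by a factor of two.

We also need a consequence of Theorem~3.1 of Dinur, Mossel \& Regev \cite{DMR}. The lists in it consist
of the coordinates of large low-degree influence.

\begin{lemma}[\cite{DMR}]
\label{le:DMR}
Let $T$ be a symmetric, irreducible, aperiodic stochastic matrix on a finite set $\Omega$, and let
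$\eta>0$. Then there is a $t$ such that for every $R$ one can attach to each $A\subseteq\Omega^R$ a list of
at most $t$ coordinates, compatibly with permutations of the coordinates, with the following property.
If $A$ and $A'$ have density at least $\eta$ and $\prod_iT(x_i,x'_i)=0$ for all $x\in A$ and $x'\in A'$,
then the lists of $A$ and $A'$ intersect.
\end{lemma}

Our reduction follows the pattern of \cite{DMR} with a different matrix. For $k=2$ it essentially
reproduces the gap for maximal matchings in \cite{DLM}.

Fix a large odd integer $D$. The set $\Omega$ consists of classes $\Omega_0,\dots,\Omega_{k-1}$, where
$\Omega_0$ has $D$ elements and every other class has $D+1$. For $0\le i\le k-2$, the entries of $T$ on
$\Omega_i\times\Omega_{i+1}$ are all equal, with sum $D$ for even $i$ and sum $1$ for odd $i$; the same
entries are used on $\Omega_{i+1}\times\Omega_i$. The entries on $\Omega_{k-1}\times\Omega_{k-1}$ equal the
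positive constant that makes $T$ stochastic, and all other entries are zero.
Then Lemma~\ref{le:DMR} applies to $T$ and provides $t$. From a unique game we construct a graph $G$.
\begin{itemize}
\item For every node $v$ and every $x\in\Omega^R$ there is a vertex $(v,x)$.
\item For every constraint $(v,v',\pi)$, and also for every triple $(v,v,\mathrm{id})$, distinct vertices
$(v,x)$ and $(v',x')$ are adjacent if $T(x_i,x'_{\pi(i)})>0$ for all $i$.
\item One further vertex, the apex, is adjacent to all others.
\end{itemize}

\begin{lemma}
\label{le:ug}
For a yes-instance, $\disp{\delta}{G}\ge(1-\eta)(1+D/|\Omega|)(n-1)/2$.
For a no-instance, $\disp{\delta}{G}\le(1+2\eta)n/2+1$.
\end{lemma}
\begin{proof}
Give the elements of $\Omega_i$ the label $(k-i)/2$ for even $i$, and $(i+1-k)/2$ for odd $i$.
The labels of $\Omega_i$ and $\Omega_{i+1}$ add up to $1$ for even $i$ and to $0$ for odd $i$.
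The label of $\Omega_{k-1}$ is $1/2$ for odd $k$ and $0$ for even $k$. Hence $\Omega-\Omega_0$ splits into
pairs $(\omega,\omega')$ with $T(\omega,\omega')>0$ and label sum zero. As $T$ is doubly stochastic, there
is a permutation $\tau$ of $\Omega$ with $T(\omega,\tau(\omega))>0$ for all $\omega$.

Consider a yes-instance. If node $v$ lies in the satisfied set and has value $j$, then $(v,x)$ gets the
label of $x_j$. All other vertices, including the apex, get $-k/2$. This is a labeling of $G$.
For $v$ and $j$ as above, we put the following edges into $F$. If $x_j\in\Omega_0$, we take the edge from
$(v,x)$ to the apex. If $x_j$ is the first element of a pair $(\omega,\omega')$, we take the edge to
$(v,x')$, where $x'_j=\omega'$ and $x'_i=\tau(x_i)$ for $i\ne j$. The edges of the second kind form a
matching, and Lemma~\ref{le:build} gives the first bound.

Consider a no-instance. Suppose that an independent set contains a $2\eta$ fraction of the vertices
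$(v,x)$. Then for at least an $\eta$ fraction of the nodes $v$, it has density at least $\eta$ in
$\{v\}\times\Omega^R$. The lists from Lemma~\ref{le:DMR} satisfy every constraint among these nodes, a
contradiction. So in Lemma~\ref{le:profile} we have $|U|\le2\eta n+1$, and $|M|+|U|\le(n+|U|)/2$ gives
the second bound.
\end{proof}

As $D/|\Omega|$ tends to $1/k$ for $D\to\infty$, we arrive at the following theorem.

\begin{theorem}
\label{th:ug}
Let $k\ge2$ and $2-1/k<\delta\le2-1/(k+1)$. Under the UGC, it is NP-hard to approximate
$\disp{\delta}{G}$ within any constant factor below $1+1/k$.
\end{theorem}

\subsection{A stronger bound for $\delta>9/5$}
A \emph{hole} in a bipartite graph with sides $P$ and $Q$ is a pair of sets $P'\subseteq P$ and
$Q'\subseteq Q$ with no edge between them. It has \emph{density} $\eta$ if $|P'|\ge\eta|P|$ and
$|Q'|\ge\eta|Q|$.
\begin{quote}
Problem: $\hole(\eta)$
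\\[1ex]
Instance: A bipartite graph $H$ with sides $P$ and $Q$ of equal size.
\\[1ex]
Question: Does $H$ have a hole of density $1/2-\eta$ (yes), or no hole of density $\eta$ (no)?
\end{quote}
Manurangsi \cite{Man} proves that under the SSEH this is NP-hard for every $\eta>0$; he states the result
for bicliques, that is, for the bipartite complement. We make no other use of the SSEH.

We need yes-instances with a large matching outside the hole. A gap of this kind underlies the work
\cite{DMM} on maximal matchings. To keep the paper self-contained, we derive it directly from \hole.
Permuting the coordinates of a graph power is a device taken from Raghavendra, Steurer \& Tulsiani
\cite{RST}.

\begin{lemma}
\label{le:hole}
Suppose that $\hole(\eta)$ is NP-hard for all $\eta>0$. Then it remains so under the promise that every
yes-instance has a hole $(P',Q')$ of density $1/2-\eta$ together with a matching of at least
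$(1/2-\eta)|P|$ edges between $P-P'$ and $Q-Q'$.
\end{lemma}
\begin{proof}
Let $H_0$ be an instance of $\hole(\eta_0)$. The vertices missed by a maximum matching form a hole.
If it has density $\eta_0$, the answer is yes. Otherwise we delete these vertices, which at most doubles
$\eta_0$, and identify both sides along the matching with one set $V_0$. In a yes-instance, let $A$ be the
left part of the large hole and let $A'$ be the complement of its right part. All neighbors of $A$ lie in
$A'$. Hence $A\subseteq A'$, and both sets have density within $2\eta_0$ of $1/2$.

We use constants $q,t,R,1/\eta_0$, each large compared with its predecessors, and write $o(1)$ for terms
that can be made arbitrarily small in this way. Put $p=\lceil2^t\ln2\rceil$. A \emph{block} is an element
of $V_0^t$. Both sides $P,Q$ of the new graph $H$ consist of all sequences of $R$ blocks.
We join $x\in P$ to $y\in Q$ if there is a permutation $\pi$ of $[R]$ with $\pi([p])\subseteq[p+q]$ such
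that every block $x_i$ is adjacent to $y_{\pi(i)}$ in all $t$ coordinates.

If two bipartite graphs have no holes of density $a$ and $a'$, respectively, then their tensor product
has none of density $a+a'$. Indeed, in a set of density $a+a'$ at least an $a$ fraction of the fibers have
density at least $a'$, so we find an edge first in one factor and then in the other.
As $H$ contains the $tR$-th tensor power of $H_0$, a no-instance yields no hole of density
$2tR\eta_0=o(1)$.

Now consider a yes-instance. Call a block \emph{marked} if it lies in $A^t$, and let $\beta$ be the
fraction of marked blocks. Let $P'$ contain the sequences with a marked block among the first $p$.
Let $Q'$ contain those with no block from $(A')^t$ among the first $p+q$. This is a hole, and both parts
have density $1/2\pm o(1)$. Let $Q^*\subseteq Q-Q'$ contain the sequences with at least one and at most
$q$ marked blocks among the first $p+q$. By Markov's inequality, $Q^*$ also has density $1/2\pm o(1)$.

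Pick $y\in Q^*$ uniformly at random. Form $x$ by listing the first $p$ unmarked blocks of $y$, followed
by the other blocks in random order. Then $x\in P-P'$, and $x$ is adjacent to $y$.
Given its number of marked blocks, $x$ is uniform among the members of $P-P'$ with that number.
Both for $x$ and for a uniform member of $P-P'$, this number is a binomial variable with parameters
$R-p-q$ and $\beta$, plus an independent variable with values in $\{0,\dots,q\}$.
Since $R$ is large, $x$ is therefore within total variation distance $o(1)$ of uniform on $P-P'$.
A vertex cover of the edges between $P-P'$ and $Q^*$ always contains $x$ or $y$, and hence has at least
$(1/2-o(1))|P|$ vertices. K\H{o}nig's theorem provides the matching.
\end{proof}

Now let $k\ge5$, so that $h\ge3$. Take an instance $H$ as in Lemma~\ref{le:hole}. After duplicating
vertices, we may assume that $|P|=|Q|=2m$ with $m\ge1/\eta$. We construct $G$ as follows.
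\begin{itemize}
\item There are layers $P_0,Q_0,P_1,Q_1,\dots,P_{h-3},Q_{h-3},P_{h-2}$ in this order. Here $P_0=P$ and
$Q_0=Q$, and every other layer has $m$ vertices.
\item Between $P_0$ and $Q_0$ we put $H$. All other pairs of consecutive layers are completely joined.
\item Every vertex of $P_{h-2}$ forms a triangle with two new vertices of its own.
\item An apex is adjacent to all of $P_0$.
\end{itemize}

\begin{lemma}
\label{le:sse}
For a yes-instance, $\disp{\delta}{G}\ge(h+1-6\eta)m$. For a no-instance,
$\disp{\delta}{G}\le(h+7\eta)m$.
\end{lemma}
\begin{proof}
In a yes-instance we label the new vertices of the triangles by $0$, and the others as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{apex} & P' & P_0-P' & Q_0-Q' & Q' & P_i~(i\ge1) & Q_i~(i\ge1)\\ \hline
-h & h & h-1 & 1-h & 2-h & h-1-i & i+2-h
\end{array}
\]
This is a labeling because $(P',Q')$ is a hole. Let $F$ consist of the edges between the apex and $P'$,
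the promised matching, a maximum matching between $Q'$ and $P_1$, a perfect matching between $Q_i$ and
$P_{i+1}$ for each $1\le i\le h-3$, and the edge between the two new vertices of each triangle.
Then $|F|\ge(h+1-6\eta)m$. We apply Lemma~\ref{le:build} with $2h$ in place of $k$, and note that
$\delta_{2h}\ge\delta$.

In a no-instance, take $z,M,U$ from Lemma~\ref{le:profile}. The labels on $U$ exceed $h-1$.
We discard the apex and the $\lceil2\eta m\rceil$ vertices of largest label in each of $P_0$ and $Q_0$,
together with the at most $7\eta m$ elements of $M\cup U$ that meet them. The two discarded sets are joined
by an edge of $H$. Hence from now on $z(u)+z(v)\le1$ holds for all $u\in P_i$ and $v\in Q_i$, even for $i=0$.

Call an index $i\le h-3$ \emph{hot} if some label in $P_i$ exceeds $h-1-i$. Let $K$ be the union of the
layers $P_i$ with $i$ hot and the layers $Q_i$ with $i$ not hot. Then $|K|\le(h-1)m$.
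If $i$ is not hot, then $P_i$ avoids $U$. If $i$ is hot, then all labels in $Q_i$ are below $i+2-h<0$.
In that case $Q_i$ avoids $U$, and every edge of $M$ from $Q_i$ to $P_{i+1}$ ends in a label above $h-2-i$.
Such an edge makes $i+1$ hot if $i<h-3$, and it ends in a label above $1$ if $i=h-3$.

Consequently, an element of $M\cup U$ that avoids $K$ is an edge of one of the $m$ triangles, or it contains
a triangle vertex of label above $1$. Such a vertex makes the other two labels in its triangle negative.
So every triangle accounts for at most one element, and at most $|K|+m\le hm$ elements remain.
\end{proof}

Lemmas~\ref{le:hole} and~\ref{le:sse} together give the second lower bound.

\begin{theorem}
\label{th:sse}
Let $k\ge5$ and $2-1/k<\delta\le2-1/(k+1)$. If $\hole(\eta)$ is NP-hard for all $\eta>0$, and in particular
under the SSEH, it is NP-hard to approximate $\disp{\delta}{G}$ within any constant factor below
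$1+1/\lceil k/2\rceil$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The approximation algorithms for $3/2<\delta<2$}
\label{sec:alg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For the analysis we fix an optimal $\delta$-dispersed set $S$ that contains all pendant vertices.
To see that one exists, let $u\notin S$ be pendant, and replace a point $p\in S$ nearest to $u$ by $u$.
If $p$ lies on the edge at $u$, no distance decreases. Otherwise all other points have distance at least
$1+\delta/2\ge\delta$ from $u$. Moreover $p$ is not pendant, as otherwise $u$ could have been added to $S$.

We take $z,M,U$ from Lemma~\ref{le:profile}, and let $W$ be the set of vertices that are neither in $U$
nor covered by $M$. We round $z$ to a function $\zeta$. On $U$ we put $\zeta=k/2$, and on $W$ we put
$\zeta=-k/2$. For a vertex covered by $M$, we first replace $z$ by
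\begin{itemize}
\item the nearest integer, with ties broken towards zero, if $k$ is even;
\item the number $(\lfloor z\rfloor+\lceil z\rceil)/2$, if $k$ is odd;
\end{itemize}
and then truncate the result to the interval $[1-k/2,\,k/2-1]$.

\begin{lemma}
\label{le:round}
The function $\zeta$ is a labeling in which all edges of $M$ are balanced.
\end{lemma}
\begin{proof}
The two roundings and the truncation are odd, non-decreasing functions $f$ with $f(s)+f(1-s)\le1$.
This settles the edges between vertices covered by $M$. Edges that meet $W$ have sum at most zero.
Finally, $U$ is independent, and a neighbor of $U$ has $z<(3-k)/2$ and hence $\zeta\le1-k/2$.
\end{proof}

\subsection{The cases with $k\ge5$}
Here it suffices to output an optimal $2$-dispersed set. This algorithm is also used in \cite{Janssen};
the new part is the sharp analysis, which is valid for all $k\ge3$. With $s^+=\max\{s,0\}$, put
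\[ \alpha(v)=\lceil\zeta(v)\rceil^+/h,\qquad \beta(v)=1-\lceil-\zeta(v)\rceil^+/h. \]
Then $0\le\alpha\le\beta\le1$, and $\alpha=1$ on $U$. Every edge $uv$ has $\alpha(u)+\beta(v)\le1+1/h$, and
every edge $uv\in M$ has $\alpha(u)+\beta(v)=1$. For an odd component $C$, let $\val(C)$ be the number of
edges of $M$ inside $C$, plus the sum of $\alpha(v)$ over the vertices of $C$ that these edges leave
uncovered.

\begin{lemma}
\label{le:val}
If $k\ge3$, then every non-trivial odd component $C$ has $\val(C)\le(1+1/h)\,c(C)$.
\end{lemma}
\begin{proof}
Write $c=c(C)$. Among the uncovered vertices, let $p$ have $\zeta>0$ and let $q$ have $\zeta\le0$.
Then $p+q$ is odd, and $C$ contains $c-(p+q-1)/2$ edges of $M$. If $p<q$, then $\val(C)\le c$.
If $\zeta\ge0$ on all of $C$, then $\zeta\le1$ on $C$, and $h\ge2$ gives
$\val(C)\le c-(p-1)/2+p/h\le c+1/h$.

In the remaining case $p>q$, and some $v\in C$ has $\zeta(v)\le-1/2$. A perfect matching of $C-v$ shows
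$\zeta(C)\le c-1/2$. The edges of $M$ contribute nothing to $\zeta(C)$, and always
$\lceil\zeta\rceil\le\zeta+h-k/2$. So the sum of $\lceil\zeta\rceil$ over the $p$ positive vertices is at most
\[ \zeta(C)+qk/2+p(h-k/2)=\zeta(C)+qh+(p-q)(h-k/2)\le c+qh+(p-q-1)/2. \]
This yields $\val(C)\le c+c/h-(1-1/h)(p-q-1)/2\le c+c/h$.
\end{proof}

\begin{theorem}
\label{th:large}
Let $k\ge3$ and $2-1/k<\delta\le2-1/(k+1)$. Then
$\disp{\delta}{G}\le(1+1/\lceil k/2\rceil)\cdot\disp{2}{G}$. Hence the factor $1+1/\lceil k/2\rceil$ can be
reached in polynomial time.
\end{theorem}
\begin{proof}
Every element of $M\cup U$ contributes at least $1$ to the right hand side of
\[ |S|\le\tfrac12\bigl(\alpha(Z)+\beta(Z)\bigr)+\beta(Y)+\sum_C\val(C). \]
A perfect matching of $G[Z]$ bounds the first term by $(1+1/h)|Z|/2$. By Lemma~\ref{le:val}, this term and
the non-trivial components together contribute at most $(1+1/h)m_0$.

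Let $d=\max_{T\subseteq X_1}(|T|-|\Gamma(T)|)$. By the deficiency form of Hall's theorem, some matching misses
only $d$ vertices of $X_1$. We augment it to a maximum matching. A vertex of $Y$, together with its partner
if that lies in $X_1$, contributes at most $1+1/h$. The missed vertices of $X_1$ contribute at most $d$.
Thus $|S|\le(1+1/h)\nu(G)+d$, and Theorem~\ref{th:GHLW} completes the proof.
\end{proof}

\subsection{Odd components with positive excess}
For the rest of Section~\ref{sec:alg} we assume $k\le4$. The \emph{weight} of a vertex is
$w(v)=k/2+\zeta(v)$. It is $0$ on $W$, it is $k$ on $U$, and it lies in $[1,k-1]$ elsewhere. Edges of $M$ have
weight $k$, all edges have weight at most $k+1$, and $w(V)=k|S|$. The \emph{excess} of an odd component is
$\ex(C)=w(C)-(k+1)c(C)$. As $C$ is factor-critical,
\begin{equation}
\label{eq:ex}
\ex(C)\le w(v)\ \text{ for all }v\in C,\qquad\text{and so}\qquad
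w(y)+\ex(C)\le k+1\ \text{ for all }y\in Y\text{ adjacent to }C.
\end{equation}
Furthermore $k|S|\le(k+1)m_0+w(Y)+\sum_C\ex(C)$. To reach the factor $1+1/k$, it therefore suffices to find
a $\delta$-dispersed set of size $m_0+g$ with
\begin{equation}
\label{eq:goal}
w(Y)+\sum_C\ex(C)\le(k+1)g.
\end{equation}

The algorithms gain an extra point in an odd component $C$ by giving one vertex $b\in C$ a large label.
We distinguish three kinds of such vertices.
\begin{itemize}
\item Every vertex $b$ is a \emph{$2$-root}. We label $b$ by $1$ and the rest of $C$ by $0$.
\item Vertex $b$ is a \emph{$3$-root} if $C-b$ has a perfect matching with no edge inside $\Gamma(b)$.
We label $b$ by $3/2$, its neighbors in $C$ by $-1/2$, their partners by $1/2$, and the rest by $0$.
\item Vertex $b$ is a \emph{$4$-root} if $C$ is trivial, or if $C$ has an independent set $I\ni b$ of size
$c(C)$ and an edge $f$ disjoint from $I\cup\Gamma(b)$ that lies in a perfect matching of $C-b$.
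We label $b$ by $2$, the set $I-b$ by $1$, the ends of $f$ by $0$, and the rest by $-1$.
\end{itemize}
So a $j$-root $b$ comes with a labeling of $C$ with values in $[-j/2,j/2]$, in which $b$ has label $j/2$ and
$C-b$ has a perfect matching of balanced edges. To \emph{root $C$ at $b$} means to use this labeling and to
put this matching into the set $F$ of Lemma~\ref{le:build}. In $G[Z]$ and in every non-trivial component that
is not rooted, we always use the label $0$ and put a maximum matching into $F$. These matchings account
for $m_0$ points.

Roots can be recognized in polynomial time. For a $4$-root we try all edges $f$ and fix any perfect matching
of $C-b$ through $f$. The set $I-b$ must contain exactly one end of each other matching edge, and finding
such a set is a 2-SAT problem.

A \emph{port} of $C$ is a vertex of $C$ that $M$ matches to a vertex of $Y$. The next lemma shows that the
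optimal solution can have positive excess only where suitable roots are available.

\begin{lemma}
\label{le:excess}
Let $C$ be a non-trivial odd component with $\ex(C)>0$.
\begin{itemize}
\item[(a)] If $C$ has no port, then $\ex(C)=1$, and some $u\in U\cap C$ is a $k$-root whose anchor lies in $Y$.
\item[(b)] If $k=4$, then $\ex(C)\le2$. If moreover $C$ has ports and all of them have $z>1$, then
$\ex(C)=1$ and every port is a $3$-root.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:ex}, $C$ avoids $W$. Write $c=c(C)$ and $U_C=U\cap C$, and let $L$ be the set of vertices of
weight $1$ in $C$. It contains all neighbors of $U_C$ in $C$.

We begin with an observation for the case that $\ex(C)=1$ and $L\ne\emptyset$. For $a\in L$, all edges in a
perfect matching of $C-a$ then have weight exactly $k+1$. Such a matching splits into a matching $N_a$ of
$U_C$ onto $L-a$ and a perfect matching of $C-U_C-L$. We fix one matching $N'$ of the latter kind, and use it
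for all $a$.

(a) Since $|C|$ is odd, $U_C$ is non-empty, and hence so is $L$. The number $w(C)$ is a multiple of $k$, so that
\eqref{eq:ex} gives $\ex(C)=1$. Every $a\in L$ is the end of a path component of $M\cup N'$, whose other end
we call $a'$. For $k=2,3,4$, the weights along this path are
\[ (1,1),\qquad(1,2,2,1),\qquad(1,3,2,2,3,1), \]
respectively. In particular $a'\in L$. The $z$-labels on the path add up to zero, and its inner vertices are
covered by $k-2$ edges of $N'$. Therefore
\begin{equation}
\label{eq:link}
z(a)+z(a')\ge2-k\qquad\text{for all }a\in L.
\end{equation}
Choose $a\in L$ with $z(a)$ maximal, and let $u\in U_C$ be its partner in $N_{a'}$. We remove $ua$ from
$N_{a'}\cup N'$ and switch along the path from $a$ to $a'$. The result is a perfect matching of $C-u$.
For $k=3$ it has no edge inside $L$, so $u$ is a $3$-root. For $k=4$, the $c$ vertices of weight at least $3$
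and the middle edge of the path show that $u$ is a $4$-root. For $k=2$ there is nothing to show.
The anchor $t$ of $u$ satisfies
\[ z(t)\le z(u)+1-\kappa\le2-\kappa-z(a)<2-k-z(a). \]
If $t$ were in $C$, it would be in $L$, and \eqref{eq:link} would give $z(t')>z(a)$. Hence $t\in Y$.

(b) For $k=4$ the weights are integers. Every edge has an end of weight at most $2$, so $\ex(C)\le2$.
Now suppose that there are $p\ge1$ ports, all with $z>1$. They have weight $3$, and their neighbors have $z<0$.

First let $L=\emptyset$. Then $U_C=\emptyset$, and all vertices other than the ports have weight $2$ and are
matched inside $C$. Thus $1\le\ex(C)=p+2-c$. The ports form an independent set in a non-trivial
factor-critical graph, and so they have at least $p+1$ neighbors in $C$. Every edge of $M$ contains at most
one of these neighbors. Hence $p+1\le(2c+1-p)/2$, which gives $3p\le2c-1\le2p+1$. So $p=1$, $c=2$ and
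$\ex(C)=1$, and $M$ itself shows that the port is a $3$-root.

Now let $L\ne\emptyset$. Then $\ex(C)=1$ by \eqref{eq:ex}. Start at a port $b$, and follow $N'$ and $M$
alternately. We reach a vertex $v$ of weight $2$ with $z(v)<0$, then a vertex $v'$ of weight $2$ with
$z(v')>0$, and then a vertex $b'$ of weight $3$ with $z(b')<1$. So $b'$ is not a port, and $M$ matches it to
some $a\in L$. Switching $N_a\cup N'$ along $b,v,v',b',a$ gives a perfect matching of $C-b$. Each of its edges
contains $v'$ or a vertex of weight at least $3$. That end has $z>0$, and hence is not adjacent to $b$.
\end{proof}

\subsection{The cases $k=2$ and $k=3$}
A non-trivial odd component is \emph{good} if it has a $k$-root with a neighbor in $Y$. Consider the bipartite
adjacency graph between $Y$ and the non-trivial odd components. We compute a maximum matching $N$ in this
graph that covers as many good components as possible. Let $\cD$ be the set of components that can be reached
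by alternating paths (possibly of length zero) from uncovered components, and let $\cG\subseteq\cD$ be the set
of those that can be reached from uncovered good components. By the choice of $N$, all members of $\cG$ are
good, and $N$ matches $\Gamma(\cD)$ into $\cD$ and $\Gamma(\cG)$ into $\cG$.

We label $\Gamma(\cG)$ by $-k/2$ and the rest of $Y$ by $-1$, and we \emph{serve} the following components.
\begin{itemize}
\item Every $C\in\cG$ is rooted at a $k$-root with a neighbor in $Y$, and the edge to this neighbor joins $F$.
\item Every other covered component is rooted at a $2$-root adjacent to its $N$-partner, and the edge to this
partner joins $F$.
\item Every trivial component gets the label $(k+1)/2$ and joins the set $I$ of Lemma~\ref{le:build}.
\end{itemize}
The labels are at most $2$ on $X$ and at most $-1$ on $Y$, so we have a labeling. Lemma~\ref{le:build} yields
$m_0+g$ points, where $g$ is the number of served components. A component is unserved only if it is
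non-trivial, uncovered and not good.

\begin{lemma}
\label{le:k23}
This number $g$ satisfies \eqref{eq:goal}.
\end{lemma}
\begin{proof}
We transfer the weight of every port of a component in $\cD$ to its $M$-partner. This partner lies in
$\Gamma(\cD)$ and then has weight $k$. The left hand side of \eqref{eq:goal} does not change.
By \eqref{eq:ex} and Lemma~\ref{le:excess}(a), every $C\in\cD$ now has excess at most $1$, and at most $0$
unless it is good. So the unserved components contribute at most zero, and a vertex of $\Gamma(\cD)$ together
with its $N$-partner contributes at most $k+1$.

A maximum matching of $G$ pairs the vertices of $Y-\Gamma(\cD)$ with distinct adjacent odd components.
These lie outside $\cD$, so they are served, and each such pair contributes at most $k+1$ by \eqref{eq:ex}.
Every remaining served component contributes at most $k$.
\end{proof}

\subsection{The case $k=4$}
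Now the label $(k+1)/2=5/2$ is too large for a neighbor of label $-1$, and the trivial components compete with
the others for the vertices of $Y$. We resolve this by a local search that is non-oblivious in the sense of
\cite{KMSV}: it is guided by a score that differs from the objective.

A \emph{plan} declares some odd components, among them all trivial ones, to be \emph{clients}. Every client is
assigned to a vertex of $Y$ that is adjacent to one of its $4$-roots, except that pendant vertices may stay
unassigned. A vertex of $Y$ is a \emph{hub} if it has clients, and \emph{free} otherwise.
A non-trivial odd component is \emph{allowed} for $y\in Y$ if it contains a neighbor of $y$; if $y$ has a pendant
neighbor, then we require that it contains a $3$-root adjacent to $y$. A plan must have two properties.
\begin{itemize}
\item[P1.] If a hub has only one client, then this client is trivial.
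\item[P2.] The free vertices can be matched to distinct allowed components that are not clients.
\end{itemize}
Let $g$ be the number of clients plus the number of free vertices.

Every plan yields $m_0+g$ points by Lemma~\ref{le:build}. Hubs get the label $-2$. An assigned client is rooted
at a $4$-root adjacent to its hub, and the edge to the hub joins $F$. A free vertex gets the label $-3/2$ if it
has a pendant neighbor, and $-1$ otherwise. Its component from P2 is rooted at an adjacent $3$-root or $2$-root,
respectively, and the connecting edge joins $F$. The unassigned pendant vertices get the label $5/2$ and form $I$.

The \emph{score} of a plan is the pair $(g_3,g)$, ordered lexicographically, where $g_3$ counts the clients of
those hubs that have at least three clients. In the initial plan the clients are the trivial components. Each is
assigned to its partner in a fixed maximum matching of $G$, or to any neighbor if it has no partner.
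As long as a plan of higher score can be obtained by changing the status or assignment of at most four odd
components, the algorithm moves to it. There are $O(n^2)$ scores, and P2 is a bipartite matching problem.
So the running time is polynomial.

\begin{lemma}
\label{le:k4}
The final plan satisfies \eqref{eq:goal}.
\end{lemma}
\begin{proof}
Let $\cT$ be the set of non-clients that have positive excess and at least one port. For $C\in\cT$, let $y_C$ be
the $M$-partner of a port of $C$ with smallest $z$. Every anchor has $z\le1-\kappa/2<-1$. So if $y_C$ is an
anchor, then Lemma~\ref{le:excess}(b) shows that $\ex(C)=1$ and that $y_C$ is adjacent to a $3$-root of $C$.
A pendant neighbor of $y_C$ lies in $S$ and is not covered by $M$, so it lies in $U$ and has anchor $y_C$.
Hence $C$ is always allowed for $y_C$.

By the Mendelsohn-Dulmage theorem \cite{LP}, the union of the matching in P2 and the matching
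$\{y_CC: C\in\cT\}$ contains a matching $N$ that covers all free vertices and all of $\cT$. If $N$ matches a hub
to a component $C$, then this hub is $y_C$.

\smallskip\emph{Debts.}
Every $y\in Y$ forms a group together with its clients and its $N$-partner, if any. Every remaining odd component
forms a group of its own. The \emph{debt} of a group is its contribution to the left hand side of
\eqref{eq:goal}, minus five times its contribution to $g$. We must show that the total debt is at most zero.
From \eqref{eq:ex} and Lemma~\ref{le:excess} we get the following bounds.
\begin{itemize}
\item A free vertex $y$ has debt at most $\min\{0,\,w(y)-3\}$. An unassigned client has negative debt.
\item A hub with $\ell$ clients and no $N$-partner has debt at most $5+4(\ell-1)-5\ell=1-\ell$.
\item A hub $y_C$ with $\ell$ clients and $N$-partner $C$ has debt at most $\ex(C)+1-\ell$. Since
$w(y_C)+\ex(C)\le4$, its debt is also at most $\ex(C')-\ell$ for each of its clients $C'$.
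\item A non-client not covered by $N$ has positive debt only if it has no port, and then its debt is $1$.
\end{itemize}
A \emph{debtor} is a group with positive debt. A debtor hub is covered by $N$ and has at most two clients.
These clients are trivial (by P1 if $\ell=1$, and because $\ex(C')\ge3$ if $\ell=2$), and they do not lie in $W$.
We call a debtor \emph{double} if it is a hub with two clients, and \emph{single} otherwise. Every debtor has debt
$1$, except for some single hubs of debt $2$, which we call \emph{heavy}. A double or heavy hub $y_C$ has
$\ex(C)=2$. Therefore
\begin{equation}
\label{eq:star}
\text{a double or heavy hub is neither an anchor nor the $M$-partner of a trivial component.}
\end{equation}

\emph{Targets.}
The \emph{items} of a debtor hub are its clients, and a debtor that consists of one component is its own item.
We give every item a \emph{target} in $Y$ to which it can be assigned, and which differs from its present hub.
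For a debtor component, the target is the anchor from Lemma~\ref{le:excess}(a). Now let $u$ be a client of a debtor
hub $y$. If $u$ is covered by $M$, the target is its $M$-partner. If $u\in U$ has an anchor other than $y$, the
target is this anchor. Finally, let $u\in U$ have anchor $y$. Then $y$ is single by \eqref{eq:star}. Vertex $u$ is
not pendant, as otherwise leaving it unassigned would free $y$ and increase $g$. Its target is any neighbor
other than $y$.

Below we move at most four items to their targets. Such a move preserves P2, as is witnessed by $N$. It does not
decrease $g_3$, since items leave only hubs with at most two clients. It also preserves P1, because in none of
our moves does a non-trivial item end up alone at its target. As the plan is final, we conclude the following.
\begin{itemize}
\item[(i)] The target of a single debtor is free, and different single debtors have different targets.
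Otherwise, moving one or two items would increase $g$ by one.
\item[(ii)] Every double debtor has a target that is free and is not the target of a heavy debtor.
Otherwise, we move its two clients, and also the clients of the $j\le2$ heavy debtors that share a target with it.
The targets involved are anchors or $M$-partners of trivial components. So by \eqref{eq:star} these $j+1$ hubs all
become free, while only $j$ free vertices become hubs.
\item[(iii)] No free vertex is a target of three different debtors. Otherwise, moving three items would increase
$g_3$.
\end{itemize}
Every single debtor charges its debt to its target, and every double debtor charges its debt to a target as in
(ii). A free vertex $y$ is then charged by one heavy debtor alone, or by at most two debtors of debt $1$.
If $w(y)\le1$, its own debt is at most $-2$, which compensates for the charges. If $w(y)\ge2$, then $y$ has no
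neighbor in $U$, and so it can only be the target of its $M$-partner $u$. The charge is then at most
$w(u)-1=3-w(y)$, which is again compensated.
\end{proof}

Lemmas~\ref{le:k23} and~\ref{le:k4} establish the remaining upper bounds.

\begin{theorem}
\label{th:small}
Let $k\in\{2,3,4\}$ and $2-1/k<\delta\le2-1/(k+1)$. Then the factor $1+1/k$ can be reached in polynomial time.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The order of the threshold for all $\delta\le2$}
\label{sec:all}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Now let $0<\delta\le2$ be arbitrary. Write $1/\delta=j+t$ with an integer $j\ge0$ and $0\le t<1$, and abbreviate
$\varphi=\varphi(\delta)$. All constants hidden in $O(\cdot)$ are absolute.

We rescale lengths so that the required distance is $1$, and consider a graph whose edges all have length $\lambda$.
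In a \emph{shift}, every vertex $v$ picks one incident edge and a number $s(v)\in[0,1/2]$. Put $\sigma(v,e)=s(v)$ if
$v$ picks $e$, and $\sigma(v,e)=-s(v)$ for the other edges $e$ at $v$. The \emph{capacity} of $e=uv$ is
$\lfloor\lambda+\sigma(u,e)+\sigma(v,e)\rfloor$. It differs from $\lfloor\lambda\rfloor$ by at most one. We call $e$ a
\emph{gain} if the capacity is larger, and a \emph{loss} if it is smaller.

\begin{lemma}
\label{le:shift}
If $\lambda\ge1/2$, then a shift with non-negative capacities yields a $1$-dispersed set whose size is the total
capacity. If $\lambda\ge1$, then the size of every $1$-dispersed set is at most the total capacity of some shift.
\end{lemma}
\begin{proof}
A non-negative capacity is the largest number of points that fit on $e=uv$ with spacing $1$, if they must keep
distances $1/2-\sigma(u,e)$ and $1/2-\sigma(v,e)$ from the two ends. Place such points on all edges.
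Distinct edges $e,e'$ at a vertex $u$ have $\sigma(u,e)+\sigma(u,e')\le0$. So a path between two points that passes
directly from $e$ to $e'$ has length at least $1$. A path that traverses exactly one further edge $f=uv$ has length
at least $1+\lambda+\sigma(u,f)+\sigma(v,f)\ge1$. A path that traverses more edges has length at least $2\lambda\ge1$.

Conversely, consider a $1$-dispersed set, and assign each point to one edge that contains it. If a point has distance
$r<1/2$ from a vertex $v$, then $v$ picks the edge of this point and $s(v)=1/2-r$. Otherwise $s(v)=0$. The points
on every edge then keep the distances stated above.
\end{proof}

\begin{lemma}
\label{le:all-hard}
There is an absolute constant $c_1>0$ such that, whenever $\varphi>0$, it is NP-hard to approximate
$\disp{\delta}{G}$ within the factor $1+c_1\delta\varphi$.
\end{lemma}
\begin{proof}
We first find a positive integer $q=O(1/\varphi)$ such that $\lambda=q/\delta$ has fractional part $f\in[1/4,1/2)$.
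For $t<1/2$, take the least $q$ with $qt\ge1/4$. For $1/2<t<3/4$, take the least even $q$ with $q(t-1/2)\ge1/4$.
For $t\ge3/4$, take the least $q$ with $q(1-t)>1/2$. In all cases $\lambda\ge1$.

Let $H$ be a connected cubic graph with independence number $\alpha(H)\ge|V(H)|/4$. It is NP-hard to approximate
$\alpha(H)$ within some absolute factor above $1$ \cite{AK}. If $f\ge1/3$, we obtain $G_0$ from $H$ by replacing every
vertex $v$ with an edge $e_v$, and every edge $uv$ with all four edges between $e_u$ and $e_v$. If $f<1/3$, we obtain
$G_0$ by attaching a pendant edge $e_v$ to every vertex $v$. Let $G$ result from $G_0$ by replacing every edge with a
path of $q$ edges. After rescaling, this is $G_0$ with edge length $\lambda$. We claim that
\[ \disp{\delta}{G}=\lfloor\lambda\rfloor\,|E(G_0)|+\alpha(H). \]
For every $v$ in a maximum independent set, let both ends pick $e_v$. If $f\ge1/3$, both take $s=(1-f)/2\le f$.
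If $f<1/3$, the pendant end takes $s=1/2$, and $v$ takes $s=1/2-f\le f$. All other vertices take $s=0$. This shift has
$\alpha(H)$ gains and no loss.

Conversely, in any shift a gain is picked by both of its ends, because $1-f>1/2$. It has a non-pendant end with
$s\ge(1-f)/2$ if $f\ge1/3$, and with $s\ge1/2-f$ if $f<1/3$. In both cases $s>f/2$. Select one such end of every gain.
Every edge between two selected vertices is a loss. Dropping one end of each such edge leaves an independent set of
non-pendant vertices, which has size at most $\alpha(H)$. So the gains exceed the losses by at most $\alpha(H)$, and
the claim follows from Lemma~\ref{le:shift}.

As $\disp{\delta}{G}=O(\alpha(H)/(\delta\varphi))$, the factor $1+c_1\delta\varphi$ determines $\alpha(H)$ up to an
error of $O(c_1\alpha(H))$.
\end{proof}

The three algorithms in the next lemma are essentially those of Jan{\ss}en \cite{Janssen}. We include an analysis that
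is uniform in the real parameter $\delta$.

\begin{lemma}
\label{le:all-alg}
The factor $1+O(\delta\varphi)$ can be reached in polynomial time.
\end{lemma}
\begin{proof}
We can always find $n/(4\delta)$ points. For $j\ge1$, Theorem~\ref{th:GHLW} gives at least $j(n-1)$ points. For $j=0$,
the midpoints of a maximal matching or the vertices missed by it give $n/3$ points. So it suffices to achieve the
additive error $O(\varphi n)$. By Theorem~\ref{th:GHLW} we may assume $\varphi>0$.

First let $t<1/2$, so that $j\ge1$. We output an optimal $(1/j)$-dispersed set. Consider any shift for $\lambda=j+t$.
A gain is picked by both of its ends, and both have $s\ge1/2-t$. There are at most $n/2$ gains, which settles the case
$t>1/8$. Let $t\le1/8$, and let $G'$ be $G$ without the losses. If $s(u)>t$ and $u$ does not pick the edge $uv$ of
$G'$, then $v$ picks this edge and $s(v)\ge s(u)-t$. Hence the part of $G'$ that is reached from a gain in at most
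$\lfloor1/(4t)\rfloor$ steps is a tree, in which all picked edges lead towards this gain. The trees of different gains
are disjoint. Each of them has at least $1/(4t)$ vertices or is a whole component of $G'$. The number of tree components
of $G'$ is at most the number of losses, plus one if $G$ is a tree. By Lemma~\ref{le:shift} and
Theorem~\ref{th:GHLW}, our error is at most $4tn$.

For $t>1/2$ we use the translation lemma of Hartmann \& Lendl \cite{HL}: for $\gamma\le3$, passing from distance
$\gamma$ to $\gamma/(\gamma+1)$ increases the dispersion number by exactly $|E|$. It gives
\[ \disp{\delta}{G}=j|E|+\disp{(1/t)}{G}\le j|E|+n-1. \]
The inequality holds because points at pairwise distance above $1$ lie on distinct edges that form a forest.

If $1/2<t<3/4$, we output an optimal $(2/(2j+1))$-dispersed set. The error is $\disp{(1/t)}{G}-\disp{2}{G}\le n$, which
suffices for $t\ge3/5$. For $t<3/5$ we apply Theorem~\ref{th:large} to the distance $1/t$, where $\kappa=t/(2t-1)$.
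It bounds the error by $2n/(\kappa-1)=O(\varphi n)$.

If $t\ge3/4$, let $r\ge1$ be the largest integer with $1/(2r+1)\ge1-t$, and put $\lambda=j+1-1/(2r+1)\le1/\delta$.
We cut a spanning tree bottom-up into rooted subtrees of depth at most $r$, of which all but one have more than $r$
vertices. A vertex of depth $i\ge1$ picks the edge to its parent and takes $s=i/(2r+1)$, and the roots take $s=0$.
The edges of the subtrees have capacity $j+1$, and all others have capacity at least $j$. Lemma~\ref{le:shift} gives
$j|E|+n-1-n/(r+1)$ points or more, and $1/(r+1)=O(\varphi)$.
\end{proof}

The last two lemmas combine into the quantitative form of the dichotomy.

\begin{theorem}
\label{th:all}
There are absolute constants $c_1,c_2>0$ such that, unless $\mathrm{P}=\mathrm{NP}$, every real $\delta$ with
$0<\delta\le2$ satisfies
\[ 1+c_1\,\delta\,\varphi(\delta)\;\le\;\rho(\delta)\;\le\;1+c_2\,\delta\,\varphi(\delta). \]
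\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
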